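# A short proof of convergence for the space-discretised generalised KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the theorem of Bruned and Nadeem on the convergence of the lattice generalised KPZ equation driven by a noise with cyclic cumulant bounds, in every dimension. The proof uses no regularity structures and no bounds on Feynman graphs. The stochastic estimates are one induction, which treats all trees and all moments together. The pathwise estimates reduce to one linear recursion.

## 1. Introduction

### The theorem

Let $d\ge1$, $\varepsilon=2^{-N}$ and $\mathbb T^d_\varepsilon=\varepsilon\mathbb Z^d/\mathbb Z^d$. Let $\Delta_\varepsilon$ be the lattice Laplacian. Let $\nabla$ be any finite-difference gradient that has a fixed stencil and is exact on affine functions. For smooth $f,g,h:\mathbb R\to\mathbb R$ and $k:\mathbb R\to\mathbb R^d$, consider
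$$\partial_tu^\varepsilon=\Delta_\varepsilon u^\varepsilon+g(u^\varepsilon)|\nabla u^\varepsilon|^2+k(u^\varepsilon)\cdot\nabla u^\varepsilon+h(u^\varepsilon)+f(u^\varepsilon)\xi^\varepsilon+\mathfrak c^\varepsilon(u^\varepsilon,\nabla u^\varepsilon).\tag{1}$$

A *counterterm* $\mathfrak c$ is a deterministic linear combination of the elementary differentials used in [BN]. Explicitly, these are:

1. monomials in $f,g$ and their derivatives with $j\in\{2,3,4\}$ factors of type $f$, in which the number of derivatives plus the number of factors of type $g$ is $j-1$;
2. $ff'\ell_i$, $gf^2\ell_i$ and $f^2\partial_u\ell_i$, where $\ell_i=k_i(u)+2g(u)\nabla_iu$;
3. $f'^2\nabla_iu$ and $gff'\nabla_iu$.

For $z=(t,x)$ put $\|z\|=|t|^{1/2}+|x|$. Write $B(z,\mu)$ for the corresponding balls, $\operatorname{dist}$ for the induced distance on $\mathbb R\times\mathbb T^d$, and $\|\cdot\|_{\beta,T}$ for the parabolic Hölder norm over $[0,T]$.

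Let $\rho^\delta$ be the parabolic rescaling of a smooth compactly supported function of integral one. Let $\xi^{\varepsilon,\delta}$ be the semi-discrete convolution of $\xi^\varepsilon$ with the cell averages of $\rho^\delta$. We assume the following.

**(A1)** Each $\xi^\varepsilon$ is a centred, stationary, measurable field on $\mathbb R\times\mathbb T^d_\varepsilon$. For $p\ge2$ its joint cumulants satisfy
$$|\mathbb E_c(\xi^\varepsilon(z_1),\dots,\xi^\varepsilon(z_p))|\le C_p\sum_{\pi\in\mathfrak S_p}\prod_{i\in\mathbb Z/p}\big(\operatorname{dist}(z_{\pi(i)},z_{\pi(i+1)})\vee\varepsilon\big)^{-3/2}.$$

**(A2)** There is a random distribution $Y$ such that, for each $\delta>0$, $\xi^{\varepsilon,\delta}-Y^\delta\to0$ locally uniformly in probability. Here $Y^\delta=\rho^\delta*Y$.

**(A3)** For some $\eta\in(0,1)$, the initial data $u_0^\varepsilon$ are bounded in $C^\eta(\mathbb T_\varepsilon^d)$ and converge uniformly to $u_0\in C^\eta(\mathbb T^d)$.

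**Theorem.** *There are counterterms $\mathfrak c^\varepsilon$, a random time $T_*\in(0,\infty]$ and a random function $u$ on $[0,T_*)\times\mathbb T^d$ such that the following hold for all $\beta\in(0,\frac12\wedge\eta)$ and $T>0$.*

*(a) On $\{T<T_*\}$, $\|u^\varepsilon-u\|_{\beta,T}\to0$ in probability, the norm being taken on the lattice.*

*(b) The limit is the renormalised solution driven by $Y$. That is, let $u^\delta$ be the classical solution of the continuum equation with datum $u_0$, noise $Y^\delta$ and the BPHZ counterterms defined by (10) below. Then $\|u^\delta-u\|_{\beta,T}\to0$ in probability on $\{T<T_*\}$.*

*(c) If $T_*<\infty$, then $\|u\|_{\beta,T}\to\infty$ as $T\uparrow T_*$.*

*The coefficients of the counterterms do not depend on $f,g,h,k$ or $u_0$.*

This is the main theorem (the "meta-theorem") of [BN], with its conventions made explicit:

- Stationarity is used in [BN] without being listed. The cumulant bound refers to the normalised noise that enters the equation.
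- The restriction $T<T_*$ is unavoidable: take $f=g=k=0$, $h(u)=u^2$ and $u_0=1$. See [SS] for conditions that exclude blow-up.
- The distance in [BN] also contains the Hölder quotient of $u$ below scale $\varepsilon$. This tends to zero because $\beta$ can be increased. So (a) gives the convergence in law stated there whenever $u$ exists on $[0,T]$.
- If (A2) is assumed only on the intervals $[0,T]$, then stationarity and Skorokhod's theorem give it on all bounded intervals for a suitable coupling. The conclusion then holds in law.

### Previous work and what is new

The only previous argument that I know is that of [BN], which extends Erhard and Hairer's result for the parabolic Anderson model [EH2]. It generalises the graph bound of Hairer and Quastel [HQ], moves Taylor expansions inside graphs, and treats the divergent graphs by cases. It also relies on [H, EH1, BHZ, BCCH, CH]. In the arXiv version, stability of the discrete fixed point problem with gradient terms is anticipated rather than proved [BN, §5.5].

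Later simplifications concern other settings. Bailleul and Bruned [BB] construct the model for continuum white noise. The method of [HS] needs a spectral gap inequality. Duch [D] treats polynomial nonlinearities with additive short-range noise. Chandra and Ferdinand [CF] treat the continuum generalised KPZ equation with Gaussian noise.

The proof below belongs to the renormalisation group approach, and it borrows these ideas:

- effective forces at discrete scales, from Kupiainen [K];
- induction on cumulants, with the divergent means fixed at the top scale, from [D];
- expansion in elementary differentials and trees, from [CF] and [BM];
- truncation of the flow with a remainder, from [DGR];
- smooth extension of lattice kernels, from [HM], and extension of distributions across $t=0$, from [H].

No result of these papers is used. Three observations make the proof short.

1. The bound (A1) is governed by the length of a shortest closed tour. Such bounds survive products and averages (Lemmas 1 and 2). This replaces all graph estimates.
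2. The coarse-grained solution can be taken to be a *local* mollification of the solution itself. The remainder then obeys an explicit recursion (Proposition 9). No singular fixed point problem is solved, and no stochastic object is adapted to the initial time.
3. Local interpolation puts all lattices in the same function spaces, where the ordinary chain rule identifies the counterterms.

## 2. Kernels

Implicit constants never depend on $\varepsilon$, on scales or on base points. We write $A\lesssim\mu^{\gamma-}$ if $A\le C_\kappa\mu^{\gamma-\kappa}$ for every $\kappa>0$. Functions on the torus are viewed as periodic functions on $\mathbb R^d$. Put
$$m=dt\otimes\varepsilon^d\sum_{x\in\varepsilon\mathbb Z^d}\delta_x,\qquad \|\varphi\|_{j,\mu}=\max_{|l|\le j}\mu^{[l]}\sup|\partial^l\varphi|\quad(j\in\mathbb N),$$
where $|l|$ is the order of the multi-index $l$ and $[l]$ counts time derivatives twice.

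Fix $r=d+4$ and $s=2r+2$. Fix a smooth $\chi$ with $1_{B(0,1/2)}\le\chi\le1_{B(0,1)}$, and put $\chi_\mu(t,x)=\chi(t/\mu^2,x/\mu)$. We use two routine decompositions.

**(P)** Let $\nu\le\mu$, and let $\psi$ be supported in $B(z,C\mu)$ with $\|\psi\|_{j,\mu}\le1$. Then $\mu^{-d-2}\psi$ is the average over $w\in B(z,(C+1)\mu)$ of functions $\nu^{-d-2}\psi_w$ with $\|\psi_w\|_{j,\nu}\lesssim1$. Here $\psi_w$ is a constant multiple of $\psi\chi_\nu(\cdot-w)$.

**(F)** On a ball of radius $C\mu$, a function with $\|\varphi\|_{j,\mu}\le1$ is a Fourier series $\sum_{\mathbf n\in\mathbb Z^{1+d}}\hat\varphi_{\mathbf n}e_{\mathbf n}$, with $|\hat\varphi_{\mathbf n}|\lesssim\langle\mathbf n\rangle^{-j}$ and $\|e_{\mathbf n}\|_{2,\mu}\lesssim\langle\mathbf n\rangle^2$.

**Interpolation.** Take $\vartheta\in C_c^\infty((-1,1)^d)$ whose integer translates sum to one. With $\nabla_+$ denoting forward differences, define
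$$E\varphi(x)=\sum_{y\in\mathbb Z^d}\vartheta(x-y)\sum_{|l|\le s}\binom{x-y}{l}\nabla_+^l\varphi(y),$$
and rescale this to $\varepsilon\mathbb Z^d$. The operator $E$ is local, interpolates, commutes with lattice translations, and reproduces polynomials of degree at most $s$. For $|l|\le s+1$, the functional $\varphi\mapsto\partial^lE\varphi(x)$ therefore kills polynomials of degree less than $|l|$. Hence
$$|\partial^lE\varphi(x)|\lesssim\max\{|\nabla_+^{l'}\varphi(y)|:|l'|=|l|,\ |y-x|\le C\varepsilon\}.\tag2$$
In particular $E$ is bounded in Hölder norms. We identify $u^\varepsilon$ with $Eu^\varepsilon$.

**The heat kernel.** Let $G$ be the interpolated heat kernel of $\varepsilon\mathbb Z^d$, set to zero for $t\le0$. For $t>0$, $|l|\le s+1$ and every $q$,
$$|\partial^lG(z)|\lesssim(\varepsilon+\sqrt t)^{-d-[l]}\Big(1+\frac{|x|}{\varepsilon+\sqrt t}\Big)^{-q}.\tag3$$
For lattice differences this is the usual bound, obtained by integrating by parts in the Fourier representation. Time derivatives are Laplacians, and (2) does the rest.

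Since $\Delta_\varepsilon^j\delta_0$ is supported within distance $j\varepsilon$ of the origin, $G$ is $C^{s+1}$ outside $B(0,\mu_0/2)$, where $\mu_0$ is a fixed large dyadic multiple of $\varepsilon$. By the central limit theorem and Arzelà–Ascoli, $G$ converges to the continuum heat kernel in $C^s_{\rm loc}$ away from the origin.

A *scale* is a dyadic number $\mu\in[\mu_0,1]$. **At the bottom scale $\mu_0$, time derivatives are omitted from all norms.** Put
$$K_{\mu_0}=0,\qquad K_\mu=\chi_\mu G\quad(\mu>\mu_0),\qquad H_\mu=K_{2\mu}-K_\mu .$$
Then $H_\mu$ is supported in $B(0,2\mu)\cap\{t\ge0\}$, and
$$\|H_\mu\|_{s,\mu}\lesssim\mu^{-d}.\tag4$$

We write $\varepsilon=0$ for the continuum. There $m$ is Lebesgue measure and there is no bottom scale.

## 3. Cumulants

Define
$$W_\mu(z_1,\dots,z_p)=\max_{\pi\in\mathfrak S_p}\prod_{i\in\mathbb Z/p}\big(1+\operatorname{dist}(z_{\pi(i)},z_{\pi(i+1)})/\mu\big)^{-1}.$$
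Thus $-\log W_\mu$ is the length of the shortest closed tour through the points, in the metric $\log(1+\operatorname{dist}/\mu)$. So $W_\mu$ depends only on the set of points and equals $1$ on a single point. It changes by a bounded factor when the points move by $O(\mu)$. Two tours that meet can be joined, so
$$W_\mu(Z)W_\mu(Z')\le W_\mu(Z\cup Z')\qquad\text{if }Z\cap Z'\neq\emptyset.\tag5$$

**Lemma 1 (products).** *Attach finitely many random variables to each of $z_1,\dots,z_p$, and let $P_i$ be the product of those attached to $z_i$. Let $\omega>0$. Suppose that the joint cumulant of every nonempty subfamily is bounded by $W_\mu^\omega$ of its points. Then $|\mathbb E_c(P_1,\dots,P_p)|\lesssim W_\mu(z_1,\dots,z_p)^\omega$.*

*Proof.* The Leonov–Shiryaev formula [LS] writes $\mathbb E_c(P_1,\dots,P_p)$ as a sum over those partitions of the variables whose blocks connect the $p$ groups. Each term is the product of the cumulants of the blocks. Apply (5) repeatedly. ∎

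**Lemma 2 (averages).** *Let $p\ge2$, $0<\omega p/(p-1)<d+2$ and $\nu\le\mu$. If the $w_i$ are independent and uniform in $B(z_i,C\mu)$, then*
$$\mathbb E\,W_\nu(w_1,\dots,w_p)^\omega\lesssim(\nu/\mu)^{p\omega}\,W_\mu(z_1,\dots,z_p)^\omega .$$

*Proof.* Fix a cyclic order and put
$$q_i=\Big(\frac{\mu+\operatorname{dist}(z_i,z_{i+1})}{\nu+\operatorname{dist}(w_i,w_{i+1})}\Big)^\omega.$$
We need $\mathbb E\prod_i q_i\lesssim1$. We have $q_i\lesssim1+(\mu/\operatorname{dist}(w_i,w_{i+1}))^\omega$. So the average of $q_i^{p/(p-1)}$ over $w_i$ is bounded uniformly in $w_{i+1}$. By the AM–GM inequality,
$$\prod_iq_i\le\frac1p\sum_j\prod_{i\ne j}q_i^{p/(p-1)}.$$
Each product on the right runs along a path, and can be integrated one variable at a time. ∎

Write $\xi(\psi)=\int\xi\psi\,dm$. For $\mu>\mu_0$, a *$\mu$-sample* of $\xi$ at $z$ is a variable $\mu^{-d-2}\xi(\psi)$, with $\psi$ supported in $B(z,C\mu)$ and $\|\psi\|_{2,\mu}\le C$. A $\mu_0$-sample at $z$ is a point value of $\xi$ in $B(z,C\mu_0)$.

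Consider a sequence of centred stationary noises on lattices of mesh $\varepsilon\to0$. Call it *admissible with limit $Y$* if $\xi(\psi)\to Y(\psi)$ in probability for every test function $\psi$, and
$$|\mathbb E_c(X_1,\dots,X_p)|\lesssim\mu^{-3p/2-}\,W_\mu(z_1,\dots,z_p)^{3/2}\tag6$$
for all $\mu$-samples $X_i$ at $z_i$.

**Lemma 3.** *The sequence $\xi^\varepsilon$ is admissible with limit $Y$. So is $\xi^{\varepsilon_n,\delta_n}$ whenever $\varepsilon_n\le\delta_n\to0$. For fixed $\delta$, the sequence $\xi^{\varepsilon,\delta}$ is admissible with limit $Y^\delta$.*

*Proof.* Assumption (A1) is (6) at the bottom scale. Lemma 2 with $\omega=3/2$ gives (6) at the other scales, unless $d=1$ and $p=2$.

In that case we may take $\mu$ small, by (P). We may also assume $\|z_1-z_2\|\lesssim\mu$, since (A1) applies directly to samples that are far apart on the torus. Put $J(\mu)=\int_{\|y\|\le\mu}\mathbb E[\xi^\varepsilon(0)\xi^\varepsilon(y)]\,dm(y)$. Replacing $\psi_2(z+y)$ by $\psi_2(z)1_{\|y\|\le\mu}$ in the covariance gives
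$$\mathbb E X_1X_2=\mu^{-6}J(\mu)\int\psi_1\psi_2\,dm+O(\mu^{-3}).\tag7$$
Fix a small $\delta$ and let $X=\xi^{\varepsilon,\delta}(0)$. By the case $p=4$, we have $\mathbb EX^4=3(\mathbb EX^2)^2+O(1)$. By (A2), $X$ is tight as $\varepsilon\to0$. The Paley–Zygmund inequality then shows that $\mathbb EX^2$ is bounded, so $J(\delta)$ is bounded by (7). Now (A1) gives $|J(\mu)|\lesssim1+|\log\mu|$, and (7) gives (6).

A $\mu$-sample of $\xi^{\varepsilon,\delta}$ is a sample of $\xi^\varepsilon$ at a scale comparable to $\mu\vee\delta$. Also, $\mu^{-p}W_\mu$ decreases in $\mu$. So (6) holds for $\xi^{\varepsilon,\delta}$, uniformly in $\delta\ge\varepsilon$.

Finally, moving the mollifier onto $\psi$ and using (6) with $\mu=1$ gives $\|\xi^{\varepsilon,\delta}(\psi)-\xi^\varepsilon(\psi)\|_{L^2}\lesssim_\psi\delta$. Together with (A2), this gives all the stated limits. ∎

From now on $\xi$ is any admissible sequence.

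## 4. Trees and counterterms

Put $D_0=\mathrm{id}$ and $D_a=\nabla_a$ for $1\le a\le d$. We add two auxiliary operators and coefficients:
$$D_{d+j}=b_j\cdot(\nabla-\partial_x)\quad(j=1,2),\qquad k_{d+1}=f'^2,\qquad k_{d+2}=gff'.$$
They serve only to turn $\partial_xu$ into $\nabla u$ in the counterterm. The vectors $b_j\in\mathbb R^d$ are chosen below and will satisfy $|b_j|\lesssim\varepsilon^{0-}$. By Taylor's formula we then have
$$\|D_a\varphi\|_{j,\mu}\lesssim\mu^{0-}\|\partial_x\varphi\|_{j+1,\mu}\qquad(a\ge1).\tag8$$
Moreover, as operators $C^{j+2}\to C^j$, $D_a\to\partial_a$ for $1\le a\le d$ and $D_a\to0$ for $a>d$. Write $\phi_a=D_a\phi$ and $|a|=1_{a\neq0}$.

A *tree* $\tau$ has a root $o$, edges labelled by $a\in\{0,\dots,d+2\}$, and vertices of type $f$, $g$, $h$ or $k$. The four types carry the functions
$$f(\phi_0),\qquad g(\phi_0)\sum_{a=1}^d\phi_a^2,\qquad h(\phi_0),\qquad \sum_{a=1}^{d+2}k_a(\phi_0)\phi_a .$$
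Let $\Upsilon_v(\phi)$ be the function at $v$, differentiated once in $\phi_a$ for each edge labelled $a$ from $v$ to a child. We discard the trees for which some $\Upsilon_v$ vanishes for every choice of $f,g,h,k$.

Let $n=n_f+n_g+n_h+n_k$ count the vertices by type. Let $n_\nabla=2n_g+n_k-\sum_e|a_e|$ be the degree of $\prod_v\Upsilon_v$ in the variables $\phi_a$, $a\ge1$. Define the degree
$$|\tau|=-\tfrac32n_f+\sum_e(2-|a_e|).$$
Since there are $n-1$ edges,
$$|\tau|=-2+\tfrac12n_f+n_k+2n_h+n_\nabla,\qquad n_g+1\le n_\nabla+n_f+n_h.\tag9$$

A leaf not of type $f$ contributes $2$ to $|\tau|+2$. A vertex not of type $f$ with a single child contributes at least $1$. For trees with at least one edge, (9) therefore gives three facts.

- We have $|\tau|\ge-1$. Equality holds only for an $f$-vertex with one $f$-leaf, and for a $g$-vertex joined to two $f$-leaves by edges with the same label in $\{1,\dots,d\}$.
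- If $n_f=0$, then $|\tau|>0$.
- If $|\tau|\le0$, then $n\le7$.

**Distributions on trees.** Let $S=(S_\tau)$ be a family of distributions in the variables $(z_v)_{v\in\tau}$, supported near the diagonal. Write $S_\tau[\Phi]$ for the distribution $\psi\mapsto S_\tau(\psi(z_o)\Phi)$ in the root variable. For a kernel $H$, put
$$(S\star H)_\tau=\sum_{A}\ \prod_{e=(v,v')\in A}D_{a_e}H(z_v-z_{v'})\ \bigotimes_{\sigma}S_\sigma .$$
Here $A$ runs over the sets of edges, $v$ is the parent of $v'$, and $\sigma$ runs over the components left after cutting the edges in $A$. Expanding the product shows that $(S\star H)\star H'=S\star(H+H')$.

For a single vertex, let $\Pi^{\mu_0}_\tau$ be $\xi m$ if the type is $f$, and $m$ otherwise. For larger trees, let
$$\Pi^{\mu_0}_\tau(\Phi)=\int\Big(c_\tau\Phi+\sum_{v\neq o}c_{\tau,v}\cdot\partial_{x_v}\Phi\Big)(z,\dots,z)\,dm(z),$$
where $c_\tau=0$ unless $|\tau|\le0$, and $c_{\tau,v}=0$ unless $|\tau|=-1$. Call distributions of this form *local*. Define
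$$\Pi^\mu=\Pi^{\mu_0}\star K_\mu,\qquad\text{so that}\qquad\Pi^{2\mu}=\Pi^\mu\star H_\mu .$$
These are ordinary integrals against $m$, because for $\varepsilon>0$ the kernels are bounded, and smooth in space. The distribution $\Pi^\mu_\tau$ is supported within $O(\mu)$ of the diagonal.

**The constants.** Let $\tau$ have an edge, and let $S=\mathbb E\Pi^\mu_\tau$. By stationarity, $S[1]$ and $S[x_v-x_o]$ are constant multiples of $m$. Let $\operatorname{Loc}S$ be the local distribution with these constants as coefficients, keeping only those allowed by the degree of $\tau$. Then $(1-\operatorname{Loc})S$ annihilates $\psi(z_o)P$ for every $\psi$ and every spatial polynomial $P$ of degree at most $-|\tau|$. We impose
$$\operatorname{Loc}\mathbb E\Pi^1_\tau=0.\tag{10}$$
Since $\Pi^1_\tau-\Pi^{\mu_0}_\tau$ involves only smaller trees, this determines all the constants recursively.

Condition (10) is the BPHZ prescription: the renormalised trees of non-positive degree, built with the truncated heat kernel $K_1$, have mean zero. It also makes sense in the continuum for a smooth noise, with $D_{d+1}=D_{d+2}=0$. Other truncations are allowed: nothing below changes if a fixed smooth function supported in $B(0,1)\cap\{t\ge0\}$ is added to $K_1$.

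**The effective force.** Define a formal power series in $\theta$ by
$$F[S](\phi)=\sum_{n\ge1}\frac{\theta^n}{n!}\sum_{\tau\text{ on }\{1,\dots,n\}}S_\tau\Big[\bigotimes_v\Upsilon_v(\phi)\Big].$$
Write $F^n_\mu$ for the coefficient of $\theta^n$ in $F[\Pi^\mu]$.

**Lemma 4.** *(a) As formal series, $F[\Pi^\mu](\phi)=F[\Pi^{2\mu}]\big(\phi-H_\mu*F[\Pi^\mu](\phi)\big)$.*

*(b) One can choose $b_1,b_2$ as fixed linear combinations of the $c_{\tau,v}$ so that, for some counterterm $\mathfrak c^\varepsilon$,*
$$\sum_nF^n_{\mu_0}(\phi)=\big(g|\nabla\phi|^2+k\cdot\nabla\phi+h+f\xi+\mathfrak c^\varepsilon\big)\,m .$$

*Proof.* (a) We show that $F[S\star H](\phi)=F[S](\phi+w)$, where $w=H*F[S\star H](\phi)$. The claim is the case $S=\Pi^{2\mu}$, $H=-H_\mu$.

In the term of $F[S](\phi+w)$ indexed by a tree $\sigma$, Taylor expand each $\Upsilon_v(\phi+w)$ in the variables $D_aw$. This attaches to $v$ an unordered set of trees with marked edges. Each is attached by a new marked edge, which carries $D_aH$ and differentiates $\Upsilon_v$ in $\phi_a$. Every pair $(\tau,A)$ arises exactly once in this way, with $\sigma$ the root component. The factorials agree by the product rule for exponential generating functions.

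(b) By the chain rule, the terms containing the $c_{\tau,v}$ add up to
$$f'^2\,b_1\cdot\partial_x\phi+gff'\,b_2\cdot\partial_x\phi .$$
This defines $b_1$ and $b_2$. There is no circularity, because trees of degree $-1$ have no labels above $d$. Adding the two auxiliary terms of the single $k$-vertex replaces $\partial_x$ by $\nabla$. This gives counterterms of the third kind.

The other corrections are the terms $c_\tau\prod_v\Upsilon_v/n!$. If $n_f=1$, then $c_\tau=0$ by induction, because $\xi$ is centred and noiseless trees have no constants. By (9), two cases remain.

If $n_h=n_k=n_\nabla=0$ and $2\le n_f\le4$, counting edges gives a counterterm of the first kind.

Otherwise $n_f=2$, $n_h=0$ and $n_k+n_\nabla=1$. Exactly one vertex then has exactly one child edge with a label $a\neq0$. Counting edges shows that there is also either one derivative or one further $g$-vertex. If $a\le d$, the constant does not depend on whether the special vertex has type $k$ or $g$, and the two types together give a counterterm of the second kind. If $a>d$, we get the same expressions with $k_a$ in place of $\ell_i$. These are of the first kind, with $j=4$. ∎

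## 5. Stochastic estimates

A *$\mu$-probe* at $z$ is a function $\Phi=\mu^{-d-2}\bigotimes_v\varphi_v$, with all $\|\varphi_v\|_{2,\mu}\le C$ and $\varphi_o$ supported in $B(z,C\mu)$. For $\nu\le2\mu$, the variable $\Pi^\nu_\tau(\Phi)$ depends only on the values of the $\varphi_v$ within $O(\mu)$ of $z$. We insert cutoffs accordingly without comment.

**Proposition 5.** *Let $p\ge1$ and $0<\omega<3/2$. For trees $\tau_i$ and $\mu$-probes $\Phi_i$ at $z_i$,*
$$\big|\mathbb E_c\big(\Pi^\mu_{\tau_1}(\Phi_1),\dots,\Pi^\mu_{\tau_p}(\Phi_p)\big)\big|\lesssim\mu^{\Sigma-}\,W_\mu(z_1,\dots,z_p)^\omega,\qquad\Sigma=\sum_i|\tau_i|.$$
*Moreover $|c_\tau|\lesssim\varepsilon^{|\tau|-}$ and $|c_{\tau,v}|\lesssim\varepsilon^{0-}$.*

*Proof.* We run the argument first for trees with no labels above $d$. This gives $|b_j|\lesssim\varepsilon^{0-}$, hence (8) for all labels. The same argument then applies to all trees.

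We use induction on the total number of edges, for all $p$ and $\omega$ at once. With no edges the claim follows from (6), since deterministic entries do not contribute when $p\ge2$. Suppose now that there is an edge. Write $\mathcal C^\nu(\Phi)$ for the cumulant with $\Pi^\nu$ in place of $\Pi^\mu$.

*Step 1: one change of scale.* We claim that, for $\nu$-probes $\Psi_i$ at $w_i$,
$$|\mathcal C^{2\nu}(\Psi)-\mathcal C^\nu(\Psi)|\lesssim\nu^{\Sigma-}\,W_\nu(w_1,\dots,w_p)^\omega.\tag{11}$$
Expand each entry using $\Pi^{2\nu}=\Pi^\nu\star H_\nu$. The term in which no edge is cut cancels. In every other term the components have fewer edges in total, and all variables of $\tau_i$ lie within $O(\nu)$ of $w_i$.

Suppose $\nu>\mu_0$. Expand each kernel $D_aH_\nu$ by (F), and use $e_{\mathbf n}(z-z')=e_{\mathbf n}(z)e_{\mathbf n}(-z')$. The $i$-th entry becomes a series of products $\prod_\sigma\Pi^\nu_\sigma(\Psi_\sigma)$, where the $\Psi_\sigma$ are $\nu$-probes at $w_i$. Each cut edge contributes three factors to the coefficient:

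- $\nu^{-d-|a|-}\langle\mathbf n\rangle^{2-s}$ from the kernel, by (4) and (8);
- $\nu^{d+2}$ from normalising one more probe;
- $\langle\mathbf n\rangle^4$ from the two exponentials.

Their product sums over $\mathbf n$ to $O(\nu^{2-|a|-})$. The induction hypothesis and Lemma 1 give (11).

Suppose $\nu=\mu_0$. Then each term of the $i$-th entry is an integral of a product of point values of $\xi$ near $w_i$ against a deterministic measure. In the mass of this measure, each cut edge contributes $\nu^{2-|a|-}$. Each component $\sigma$ other than a single $f$-vertex contributes $\nu^{|\sigma|-}$, by the inductive bound on the constants (a derivative costs $\nu^{-1}$). Now (6) and Lemma 1 give (11).

*Step 2: $p\ge2$.* Apply (P) to the root variables, then use (11) and Lemma 2. For $\nu<\mu$ we get
$$|\mathcal C^{2\nu}(\Phi)-\mathcal C^\nu(\Phi)|\lesssim\nu^{\Sigma-}(\nu/\mu)^{p\omega}\,W_\mu(z_1,\dots,z_p)^\omega.\tag{12}$$
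Some $\tau_i$ has an edge. For that tree $\Pi^{\mu_0}_{\tau_i}$ is deterministic, so $\mathcal C^{\mu_0}(\Phi)=0$. Also $|\tau_i|\ge-1$, so $\Sigma\ge\frac12-\frac32p$. Since $W_\mu\le1$, we may assume that $\omega$ is close enough to $3/2$ that $\Sigma+p\omega>0$. Summing (12) over $\nu<\mu$ proves the claim.

*Step 3: $p=1$.* Let $S^\nu=\mathbb E(\Pi^{2\nu}_\tau-\Pi^\nu_\tau)$. Condition (10) says that $\Pi_\tau^{\mu_0}=-\sum_{\nu<1}\operatorname{Loc}S^\nu$. Hence
$$\mathbb E\Pi^\mu_\tau=\sum_{\nu<\mu}(1-\operatorname{Loc})S^\nu-\sum_{\mu\le\nu<1}\operatorname{Loc}S^\nu.\tag{13}$$

By (11), the coefficients of order $i\in\{0,1\}$ in $\operatorname{Loc}S^\nu$ are $O(\nu^{|\tau|+i-})$. They are present only if $|\tau|+i\le0$. This gives the bounds on the constants. It also shows that the second sum in (13), tested against $\Phi$, is $O(\mu^{|\tau|-})$.

For the first sum, let $j\in\{0,1,2\}$ be minimal with $|\tau|+j>0$. By (P), insert a factor $\chi_\nu(z_o-w)$. Near $w$, split each $\varphi_v$ into its value at $w$, its spatial linear term, and a remainder. In the norm $\|\cdot\|_{2,\nu}$ these have sizes $O(1)$, $O(\nu/\mu)$ and $O((\nu/\mu)^2)$. Expand the tensor product. The terms of order less than $j$ in $\nu/\mu$ are polynomials annihilated by $(1-\operatorname{Loc})S^\nu$. So (11) gives
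$$|(1-\operatorname{Loc})S^\nu(\Phi)|\lesssim\nu^{|\tau|-}(\nu/\mu)^j,$$
which sums over $\nu<\mu$ to $O(\mu^{|\tau|-})$. ∎

We now pass to pathwise bounds. For a distribution $V$, a time interval $I$ and $\mu>\mu_0$, put
$$|V|_{\mu,I}=\sup_\psi\mu^{-d-2}|V(\psi)|.$$
The supremum is over $\psi$ with $\|\psi\|_{r,\mu}\le1$, supported in a ball of radius $\mu$ and in $I\times\mathbb R^d$. At the bottom scale, for $V=\tilde Vm$, put
$$|V|_{\mu_0,I}=\sup_{t,x}\Big(\mu_0^{-2}\int_{I\cap[t,t+\mu_0^2]}|\tilde V(t',x)|^2dt'\Big)^{1/2}.$$
By (P),
$$|V|_{\mu,I}\lesssim|V|_{\nu,I}\qquad(\nu\le\mu).\tag{14}$$
Given $T$, let $[\![S_\tau]\!]_\mu$ be the norm of the multilinear map $(\varphi_v)\mapsto S_\tau[\bigotimes_v\varphi_v]$ from $\|\cdot\|_{r,\mu}$ to $|\cdot|_{\mu,[0,T]}$.

**Proposition 6.** *There are random multilinear maps $\Pi^{\mu}_\tau$ for $\varepsilon=0$, the same for all admissible sequences with limit $Y$, with the following property. Every subsequence has a further subsequence along which, almost surely, for all $\tau$, $T$ and $\kappa>0$:*

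*(i) for each fixed $\mu$, $\Pi^\mu_\tau$ converges in $[\![\cdot]\!]_\mu$ to its value at $\varepsilon=0$;*

*(ii) $\mu^{\kappa-|\tau|}[\![\Pi^\mu_\tau]\!]_\mu$ and $\mu^{\kappa-|\tau|}[\![\Pi^{2\mu}_\tau]\!]_\mu$ are bounded uniformly in $\mu$ and $\varepsilon\ge0$.*

*Proof.* We first show, by induction on $\tau$, that $\Pi^\mu_\tau(\Phi)$ converges in every $L^q$, for fixed $\mu$ and a fixed smooth probe $\Phi$. All moments are bounded by Proposition 5. For a single vertex the claim follows from admissibility.

For a larger tree and fixed $\nu$, the series in Step 1 and the induction hypothesis show that $(\Pi^{2\nu}_\tau-\Pi^\nu_\tau)(\Phi)$ converges. So the terms of (13) converge. The tails of that series are uniformly small, so the mean converges. The fluctuation converges too, because summing (12) gives $\operatorname{Var}\Pi^\nu_\tau(\Phi)\lesssim_\Phi\nu^{1-}$. Interlacing two admissible sequences shows that they have the same limit.

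Next let $\mu>\mu_0$. Cover $[0,T]\times\mathbb T^d$ by $O(\mu^{-d-2})$ balls of radius $\mu$. Near each ball, expand every test function by (F). Since $r-2>d+1$, this gives
$$[\![\Pi^\mu_\tau]\!]_\mu\lesssim\max_{\text{balls }B}\sum_i\lambda_i\,|\Pi^\mu_\tau(\Phi_{B,i})|,$$
with fixed summable weights $\lambda_i$ and deterministic smooth $\mu$-probes $\Phi_{B,i}$. The same inequality holds for the difference between two values of $\varepsilon$. Thus $\Pi^\mu_\tau$ converges in $L^q$ for the norm $[\![\cdot]\!]_\mu$, and
$$\mathbb E[\![\Pi^\mu_\tau]\!]_\mu^q\lesssim\mu^{q|\tau|-d-2-}.$$

Take $q\kappa>d+2$. Then $\mathbb E\sum_\mu(\mu^{\kappa-|\tau|}[\![\Pi^\mu_\tau]\!]_\mu)^q$ is finite for the limit. By dominated convergence, the same sum over $\mu>\mu_0$ for the difference from the limit tends to zero. Likewise, (6) and a union bound give $\mu_0^{3/2+\kappa}|\xi m|_{\mu_0,[-T,T]}\to0$ in probability. A diagonal subsequence makes all these convergences almost sure.

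This proves (i). It also proves (ii) for $\mu>\mu_0$, where the norms at scales $\mu$ and $2\mu$ are equivalent. For $\mu=\mu_0$, integrate out the components from the leaves to the root. Each edge costs $\mu_0^{2-|a|-}$, each noise costs $\mu_0^{-3/2-}$, and each other component $\sigma$ costs $\mu_0^{|\sigma|-}$. ∎

## 6. Pathwise estimates

Fix a subsequence and a sample point as in Proposition 6. In this section $\varepsilon\ge0$. Fix $\beta\in(0,\frac12\wedge\eta)$ and put
$$\alpha=\tfrac12\min(\beta,\tfrac12-\beta),\qquad M=\lceil3/\alpha\rceil,\qquad F_\mu=\sum_{n\le M}F^n_\mu .$$
Fix also $L<\infty$. We consider times $T\le L$ and functions with $\|u\|_{\beta,T}\le L$. Constants may depend on $L$ and on the sample point.

Define
$$\mathcal Lu=\big((\partial_t-\Delta_\varepsilon)u\big)m,\qquad u_\mu=u-K_\mu*\mathcal Lu,$$
$$\|\phi\|_\mu=\sup|\phi|+\max_{0<|l|\le r+2}\mu^{[l]-\beta}\sup|\partial^l\phi| .$$

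For $\mu>\mu_0$ we have
$$u_\mu=Q_\mu*(um),\qquad Q_\mu=(\partial_t-\Delta_\varepsilon)(G-K_\mu),$$
because convolution with $(\partial_t-\Delta_\varepsilon)G$ sends $um$ to $Eu=u$. The kernel $Q_\mu$ is supported in $B(0,C\mu)\cap\{0\le t\le\mu^2\}$. It preserves constants, and $\|Q_\mu\|_{s-2,\mu}\lesssim\mu^{-d-2}$ by (3). Consequently
$$\|u_\mu\|_\mu\lesssim\|u\|_{\beta,T}\qquad\text{on }[\mu^2,T].\tag{15}$$
At the bottom scale $u_{\mu_0}=u$, and (15) holds on $[0,T]$ by (2).

The maps $F_\mu$, $F_{2\mu}$, $H_\mu*$ and $u\mapsto u_{2\mu}$ are causal, with memory at most $4M\mu^2$. In the next lemma, an output on $[t_1,t_2]$ is bounded in terms of the input on that interval, lengthened to the left by the total memory. Localising in this way is harmless, since a function on such an interval extends to all times with comparable norm.

**Lemma 7.** *We have $\|H_\mu*V\|_\mu\lesssim\mu^{2-\beta}|V|_\mu$. On bounded sets for $\|\cdot\|_\mu$, with values measured in $|\cdot|_\mu$:*

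*(a) $F_\mu$, $F_{2\mu}$ and their Fréchet derivatives of each order are $O(\mu^{\beta-2+\alpha})$;*

*(b) the defect $\mathcal D_\mu(\phi)=F_\mu(\phi)-F_{2\mu}(\phi-H_\mu*F_\mu(\phi))$ and its derivative are $O(\mu)$.*

*Proof.* The first bound follows from (4), since $s=2r+2$.

By (8), $\|D_a\phi\|_{r,\mu}\lesssim\mu^{\beta-1-}\|\phi\|_\mu$ for $a\ge1$. The norm $\|\cdot\|_{r,\mu}$ is an algebra norm up to a constant, and composition with a smooth function is a smooth map for it, uniformly in $\mu$. By Proposition 6(ii), the term of a tree $\tau$ and all its derivatives are therefore $O(\mu^{|\tau|+(\beta-1)n_\nabla-})$. By (9),
$$|\tau|+(\beta-1)n_\nabla\ge\beta-2+(\tfrac12-\beta)n_f+\beta n_g+(2-\beta)n_h+n_k\ge\beta-2+2\alpha n .$$
So $F^n_\mu$, $F^n_{2\mu}$ and their derivatives are $O(\mu^{\beta-2+\alpha n})$. This proves (a).

For (b), replace each $F^n$ in $\mu^{2-\beta}\mathcal D_\mu$ by $(\lambda\mu^{-\alpha})^nF^n$. By the bounds just proved, the result is a smooth function of $(\lambda,\phi)$ whose derivatives are bounded for $|\lambda|\le1$, uniformly in $\mu$. By Lemma 4(a), its Taylor coefficients of order at most $M$ at $\lambda=0$ vanish. For $\varepsilon=0$ these identities follow by passing to the limit with Proposition 6(i). Taylor's theorem at $\lambda=\mu^\alpha$ now bounds $\mathcal D_\mu$ and its derivative by a multiple of $\mu^{\beta-2+(M+1)\alpha}\le\mu$. ∎

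Put $I_\mu=[8M\mu^2,T]$. A norm over an empty interval is zero.

**Lemma 8 (Schauder estimate).** *Let $\gamma\in(0,1)$ and let $U$ be continuous on $[0,T]\times\mathbb T^d$. Suppose that $|\mathcal LU|_{\mu,I_\mu}\le\Gamma\mu^{\gamma-2}$ for all scales $\mu$. If $\varepsilon>0$, suppose also that $U=EU$ and $|\mathcal LU|_{\mu_0,[0,T]}\le\Gamma\mu_0^{\gamma-2}$. Then*
$$\|U\|_{\gamma,T}\lesssim\Gamma+\|U(0)\|_{C^\gamma}.$$

*Proof.* After subtracting the heat flow of $U(0)$, we may assume $U(0)=0$. Extend $U$ by zero to $t<0$.

Take a smooth $\zeta$ equal to $0$ on $(-\infty,8M]$ and to $1$ on $[9M,\infty)$, and put $\zeta_\nu(t)=\zeta(t/\nu^2)$. Split a test function at scale $\mu$ as
$$\psi=\psi\zeta_\mu+\sum_{\nu_0\le\nu<\mu}\psi(\zeta_\nu-\zeta_{2\nu})+\psi(1-\zeta_{\nu_0}).$$
The first term is covered by the hypothesis. The term indexed by $\nu$ is a sum of $O((\mu/\nu)^d)$ test functions at scale $\nu$, supported in $I_\nu$. It contributes $O(\Gamma\mu^{-2}\nu^\gamma)$ to $\mu^{-d-2}\mathcal LU(\psi)$.

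If $\varepsilon>0$, take $\nu_0=\mu_0$. The last term then obeys the same bound. If $\varepsilon=0$, the last term tends to zero as $\nu_0\to0$, by integration by parts and the continuity of $U$ at $t=0$. In both cases,
$$|\mathcal LU|_{\mu,(-\infty,T]}\lesssim\Gamma\mu^{\gamma-2}.$$

Now write
$$U=(G-K_1)*\mathcal LU+\sum_{\mu<1}H_\mu*\mathcal LU .$$
The first term is $O(\Gamma)$ in $C^1$ by (3), and $\|H_\mu*\mathcal LU\|_{1,\mu}\lesssim\Gamma\mu^\gamma$ by (4). Summing $\Gamma\mu^\gamma\min(1,\|z-z'\|/\mu)$ over $\mu$ gives the Hölder bound, except for time increments shorter than $\mu_0^2$.

For those, integrate $\partial_tU=\Delta_\varepsilon U+(\partial_t-\Delta_\varepsilon)U$ at lattice points. The spatial Hölder bound and Cauchy–Schwarz bound the increment by a multiple of $\Gamma\mu_0^{\gamma-1}|t-t'|^{1/2}\le\Gamma|t-t'|^{\gamma/2}$. ∎

Define the remainder
$$R_\mu=\mathcal Lu-F_\mu(u_\mu).$$
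For $\varepsilon>0$, call $u$ a *solution* on $[0,T]$ if $R_{\mu_0}=0$. Since $M\ge7$, Lemma 4(b) shows that this is exactly equation (1). For $\varepsilon=0$, call $u\in C^\beta$ a *solution* if $|R_\mu|_{\mu,I_\mu}\to0$ as $\mu\to0$.

**Proposition 9.** *Let $\gamma=\min(\beta+\alpha,\eta)$. Every solution with $T\le L$ and $\|u\|_{\beta,T}\le L$ satisfies*
$$|R_\mu|_{\mu,I_\mu}\lesssim\mu,\qquad\|u\|_{\gamma,T}\lesssim1+\|u(0)\|_{C^\eta}.\tag{16}$$
*For $\varepsilon=0$, a solution is determined by its initial value.*

*Proof.* Since $u_{2\mu}=u_\mu-H_\mu*\mathcal Lu$, we have
$$w:=H_\mu*R_\mu=u_\mu-u_{2\mu}-H_\mu*F_\mu(u_\mu).$$
By (15) and Lemma 7, $w$ is bounded in $\|\cdot\|_\mu$ and is a Lipschitz function of $u\in C^\beta$. Also $R_{2\mu}-R_\mu=F_\mu(u_\mu)-F_{2\mu}(u_{2\mu})$, so
$$R_{2\mu}-R_\mu=\mathcal D_\mu(u_\mu)+\mathcal A_\mu(H_\mu*R_\mu),\qquad\mathcal A_\mu=\int_0^1DF_{2\mu}(u_{2\mu}+\lambda w)\,d\lambda.\tag{17}$$
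By Lemma 7, the source term $\mathcal D_\mu(u_\mu)$ is $O(\mu)$ and the linear operator $\mathcal A_\mu(H_\mu*\cdot)$ has norm $O(\mu^\alpha)$. Their Lipschitz constants in $u$ obey the same bounds. On $I_{2\mu}$, the right side of (17) involves only $R_\mu$ on $I_\mu$ and $u$ on $[0,T]$.

Put $x_\mu=|R_\mu|_{\mu,I_\mu}$. Summing (17) and using (14) gives
$$x_\mu\lesssim x_{\nu_0}+\sum_{\nu_0\le\nu<\mu}(\nu+\nu^\alpha x_\nu).$$
Since $\sum_\nu\nu^\alpha<\infty$, the discrete Gronwall inequality gives $x_\mu\lesssim x_{\nu_0}+\mu$. Take $\nu_0=\mu_0$ if $\varepsilon>0$, and let $\nu_0\to0$ if $\varepsilon=0$. This proves the first bound in (16).

By Lemma 7(a), it follows that $|\mathcal Lu|_{\mu,I_\mu}\lesssim\mu^{\beta+\alpha-2}$. At the bottom scale this holds on all of $[0,T]$, because $F_{\mu_0}$ has no memory. Lemma 8 gives the second bound in (16).

Now let $u$ and $\bar u$ be two solutions for $\varepsilon=0$ with the same initial value. Subtract their recursions (17) and argue as above. This gives $|R_\mu-\bar R_\mu|_{\mu,I_\mu}\lesssim\mu\|u-\bar u\|_{\beta,T}$. Lemmas 7(a) and 8 then give
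$$\|u-\bar u\|_{\beta+\alpha,T'}\lesssim\|u-\bar u\|_{\beta,T'},\qquad\text{uniformly in }T'\le T.$$
If $u=\bar u$ up to time $T_0<T'$, the right side is at most a multiple of $(T'-T_0)^{\alpha/2}\|u-\bar u\|_{\beta+\alpha,T'}$. So equality propagates in time steps of fixed length. ∎

## 7. Proof of the theorem

### Parts (a) and (c)

We prove these for every admissible sequence. By Lemma 3, this includes $\xi^\varepsilon$. Work with a subsequence and a sample point as in Proposition 6.

By (A3) and (2), $u_0^\varepsilon\to u_0$ in $C^\beta$. For $L>\|u_0\|_{C^\beta}$, let
$$T_\varepsilon=L\wedge\inf\{T:\|u^\varepsilon\|_{\beta,T}\ge L\}.$$
Equation (1) is a finite system of ordinary differential equations with forcing locally square integrable in time. So its solution exists up to $T_\varepsilon$, and $\|u^\varepsilon\|_{\beta,T}$ is continuous in $T$.

By (16), the functions $u^\varepsilon(\cdot\wedge T_\varepsilon)$ are bounded in $C^\gamma$, hence relatively compact in $C^\beta$. Let $(T',u)$ be a limit point of $(T_\varepsilon,u^\varepsilon(\cdot\wedge T_\varepsilon))$. Then
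$$T'=L\qquad\text{or}\qquad\|u\|_{\beta,T'}=L.\tag{18}$$
In particular $T'>0$.

Fix $\mu$. Along the convergent subsequence and before time $T'$, we have $u^\varepsilon_\mu=Q_\mu*(u^\varepsilon m)\to u_\mu$ in $C^{r+2}$, and $\mathcal Lu^\varepsilon\to\mathcal Lu$ as distributions. By Proposition 6(i), the first bound in (16) passes to the limit. So $u$ is a solution on $[0,T']$ with $u(0)=u_0$.

By uniqueness, there is a maximal solution $u$ on an interval $[0,T_*)$. Since $L$ is arbitrary, (18) gives (c). If $T<T_*$, choose $L>T\vee\|u\|_{\beta,T}$. By (18), every limit point has $T'>T$. Hence $\|u^\varepsilon-u\|_{\beta,T}\to0$.

Conversely, if $\|u^\varepsilon\|_{\beta,T}$ is eventually bounded, then (18) with large $L$ gives $T<T_*$. By (16), such a bound improves from $\beta$ to $\min(\beta+\alpha,\eta)$. In finitely many steps it reaches any exponent below $\frac12\wedge\eta$. So $T_*$ and $u$ do not depend on $\beta$.

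Finally, $(T_*,u)$ is determined by $u_0$ and the limits $\Pi^\mu_\tau$. It therefore depends neither on the subsequence nor on the admissible sequence with limit $Y$. This gives convergence in probability.

### Part (b)

Fix $\delta>0$. By Lemma 3, what we have proved applies to the noises $\xi^{\varepsilon,\delta}$. Their solutions $u^{\varepsilon,\delta}$ converge to a limit $u^\delta$ up to its blow-up time. We check that $u^\delta$ is the classical solution in the statement.

*The constants converge.* Condition (10) expresses them recursively as integrals over bounded sets. The integrands are products of polynomials, moments of $\xi^{\varepsilon,\delta}$, and one kernel for each cut edge. The moments are bounded by (6) and converge by (A2).

The derivatives $\partial_{x_v}$ act only at non-root $f$-vertices of components, and the child edges of such vertices have label $0$. So each kernel is $D_aK_1$ or $\partial_xK_1$. By (3), these are $O((\varepsilon+\|z\|)^{-d-1})$, hence uniformly integrable, and they converge away from the origin. As before, we treat the trees of degree $-1$ first, which shows that $b_1$ and $b_2$ are bounded. By induction, all the constants converge to those given by (10) in the continuum with noise $Y^\delta$.

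*The limit is classical.* Pass to an almost surely convergent subsequence and work before the blow-up time. There $u^{\varepsilon,\delta}$ is bounded in $C^\beta$. Its equation has a nonlinearity that is quadratic in the gradient, with coefficients locally bounded and locally Lipschitz in $u$, uniformly in $\varepsilon$.

By (3), the operator $\nabla e^{t\Delta_\varepsilon}$ has norm $O(t^{(\beta-1)/2})$ from $C^\beta$ to $L^\infty$, and $O(t^{-1/2})$ on $L^\infty$. So the usual Picard iteration contracts in the norm
$$\sup_t\big(\|u(t)\|_\infty+t^{(1-\beta)/2}\|\nabla u(t)\|_\infty\big),$$
on a time interval whose length is independent of $\varepsilon$ and of the starting time. Hence $|\nabla u^{\varepsilon,\delta}(t)|\lesssim t^{(\beta-1)/2}$.

Duhamel's formula and (3) then bound $\nabla u^{\varepsilon,\delta}(t)$ in $C^{1/2}$ for each $t>0$. So these gradients converge uniformly in space. By dominated convergence, $u^\delta$ solves the mild form of the continuum equation. By (c), it is the maximal classical solution.

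*Removing the mollifier.* Let $\delta_n\to0$ and
$$T_n=T\wedge\inf\{t:\|u^{\delta_n}\|_{\beta,t}\ge n\}.$$
Choose $\varepsilon_n\le\delta_n$ so small that $\|u^{\varepsilon_n,\delta_n}-u^{\delta_n}\|_{\beta,T_n}\le1/n$ with probability at least $1-1/n$.

By Lemma 3, $\xi^{\varepsilon_n,\delta_n}$ is admissible with limit $Y$. So $\|u^{\varepsilon_n,\delta_n}-u\|_{\beta,T}\to0$ in probability on $\{T<T_*\}$. On this event, therefore, $\|u^{\delta_n}-u\|_{\beta,T_n}\to0$ in probability. This forces $\mathbb P(T_n<T<T_*)\to0$, and (b) follows. ∎

## References

- [BB] I. Bailleul, Y. Bruned, *Random models for singular SPDEs*, arXiv:2301.09596.
- [BCCH] Y. Bruned, A. Chandra, I. Chevyrev, M. Hairer, *Renormalising SPDEs in regularity structures*, J. Eur. Math. Soc. 23 (2021).
- [BHZ] Y. Bruned, M. Hairer, L. Zambotti, *Algebraic renormalisation of regularity structures*, Invent. Math. 215 (2019).
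- [BM] Y. Bruned, A. Minguella, *Renormalisation in the flow approach for singular SPDEs*, arXiv:2504.04885.
- [BN] Y. Bruned, U. Nadeem, *Convergence of space-discretised gKPZ via regularity structures*, Ann. Appl. Probab. 34 (2024), 2488–2538; arXiv:2207.09946.
- [CF] A. Chandra, L. Ferdinand, *A flow approach to the generalized KPZ equation*, arXiv:2402.03101.
- [CH] A. Chandra, M. Hairer, *An analytic BPHZ theorem for regularity structures*, arXiv:1612.08138.
- [D] P. Duch, *Flow equation approach to singular stochastic PDEs*, arXiv:2109.11380.
- [DGR] P. Duch, M. Gubinelli, P. Rinaldi, *Parabolic stochastic quantisation of the fractional $\Phi^4_3$ model in the full subcritical regime*, arXiv:2303.18112.
- [EH1] D. Erhard, M. Hairer, *Discretisation of regularity structures*, Ann. Inst. H. Poincaré Probab. Statist. 55 (2019).
- [EH2] D. Erhard, M. Hairer, *A scaling limit of the parabolic Anderson model with exclusion interaction*, Comm. Pure Appl. Math. 77 (2024).
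- [H] M. Hairer, *A theory of regularity structures*, Invent. Math. 198 (2014).
- [HM] M. Hairer, K. Matetski, *Discretisations of rough stochastic PDEs*, Ann. Probab. 46 (2018).
- [HQ] M. Hairer, J. Quastel, *A class of growth models rescaling to KPZ*, Forum Math. Pi 6 (2018).
- [HS] M. Hairer, R. Steele, *The BPHZ theorem for regularity structures via the spectral gap inequality*, Arch. Ration. Mech. Anal. 248 (2024).
- [K] A. Kupiainen, *Renormalization group and stochastic PDEs*, Ann. Henri Poincaré 17 (2016).
- [LS] V. P. Leonov, A. N. Shiryaev, *On a method of calculation of semi-invariants*, Theory Probab. Appl. 4 (1959).
- [SS] J. Sauer, R. Steele, *Pathwise global-in-time existence for the generalised KPZ equation in the full subcritical regime*, arXiv:2609.09096.
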